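\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled]{algorithm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\al}[1]{\langle #1\rangle}

\title{Subgame Perfect Fair Division with\\ Generalized Cut and Choose Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a cake cutting protocol rule out envy among strategic agents whose threats must be credible? Br\^anzei, Caragiannis, Kurokawa, and Procaccia gave a generalized cut and choose (GCC) protocol whose Nash equilibrium outcomes, for strictly positive valuations, are the contiguous envy-free allocations. They asked whether a similar result holds for subgame perfect equilibrium.

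We show that it does, and that positivity is not needed. For any number of agents there is a GCC protocol whose subgame perfect outcomes, for all valuations, are exactly the contiguous envy-free allocations of the whole cake. The corresponding statement for Nash equilibrium is false already for three agents. Finally, for strictly positive valuations, we characterize the proportional division rules that GCC protocols implement in subgame perfect equilibrium: they are the rules definable in first-order logic from the agents' comparisons of pieces.
\end{abstract}

\section{Introduction}

What does a fair division protocol achieve when its participants know each other well and act in their own interest? In \emph{cake cutting}, where a heterogeneous good is divided among $n$ agents, the classical protocols promise that an honest agent will envy nobody. The promise need not survive strategic play. Br\^anzei, Caragiannis, Kurokawa, and Procaccia~\cite{BCKP} introduced \emph{generalized cut and choose (GCC)} protocols to study this issue, and exhibited a subgame perfect Nash equilibrium (SPNE) of the Selfridge-Conway protocol in which an agent is envious.

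On the positive side, they designed the \emph{Thieves Protocol}. One agent proposes an allocation, and each agent then has a chance to steal a strict subset of a piece and end the game. For strictly positive valuations, the Nash equilibrium (NE) outcomes are the contiguous envy-free allocations~\cite[Theorem 3]{BCKP}. The protocol works because a thief can always steal a little more. For the same reason it has no SPNE: if the last agent to be asked is envious, that agent has no best move. They left open whether any GCC protocol always has an SPNE and has only envy-free ones.

To see the difficulty, suppose we let a thief take a whole piece, and consider identical agents. In an envy-free allocation each of them is indifferent between stealing and not stealing, so there are equilibria in which the cake is wasted. We need a test that rewards the slightest envy, penalizes a complaint that rests on a tie, and leaves everyone with a best move. Our solution is to let a second agent control the margin. When agent $i$ claims to prefer another piece, a helper may add a sliver to $i$'s own piece, and the helper is paid if $i$ still wants to switch. The size of the sliver then decides which outcome occurs, but does not enter the equilibrium payoffs.

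\subsection{Model and Results}

We use the model of~\cite{BCKP}, recalled in Section~\ref{sec:model}. Our protocols are ordinary GCC protocols with a bounded number of steps. They do not use the valuation-dependent tie-breaking under which~\cite{BCKP} proves the existence of exact SPNE.

Section~\ref{sec:ef} contains two results on envy-freeness.
\begin{itemize}
\item For every $n\ge2$ there is a GCC protocol whose SPNE outcomes are exactly the contiguous envy-free allocations of the whole cake (Theorem~\ref{thm:ef}). This answers the open question, and it holds even when the value densities vanish on parts of the cake.
\item On this domain of valuations, no GCC protocol for three agents has only such allocations as NE outcomes (Theorem~\ref{thm:ne}). Thus the positivity assumption in~\cite[Theorem 3]{BCKP} cannot be removed for NE, although it can for SPNE.
\end{itemize}

In Section~\ref{sec:rules} we turn to other fairness criteria. For strictly positive valuations, a rule whose values are bounded away from zero (for instance, any proportional rule) is implemented in SPNE by a GCC protocol if and only if it is first-order definable (Theorem~\ref{thm:char}). Examples include perfect division, and the contiguous envy-free allocations that no other such allocation Pareto dominates.

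\subsection{Related Work}

The closest work is~\cite{BCKP}, from which we take the model and the plan of having one agent propose an allocation for all agents to check. Nicol\`o and Yu~\cite{NY} obtain envy-free SPNE outcomes for two agents. Br\^anzei and Miltersen~\cite{BM} obtain envy-free NE outcomes in the Dubins-Spanier game under threshold strategies, and Thomson~\cite{Thomson} implements envy-freeness in NE with simultaneous moves. Goldberg and Iaru~\cite{GI} study the expressive power of GCC protocols in terms of what an agent can guarantee for itself. We know of no earlier GCC protocol that settles the question for any $n\ge 3$.

For honest agents and disconnected pieces, Aziz and Mackenzie~\cite{AM} gave a bounded envy-free protocol, and recent preprints reduce the number of queries to single exponential~\cite{YB} and polynomial~\cite{MS,Aziz}. For contiguous pieces and $n\ge3$, no finite query protocol exists~\cite{Str08}. Our protocols avoid this barrier because the agents know each other's valuations and the protocol only has to check their proposals.

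Subgame perfect implementation in abstract environments is studied in~\cite{MR,AS,Var}, and with perfect information in~\cite{HS,GP}. Testing a claim about an agent by offering it a choice between two outcomes is an idea of Moore and Repullo~\cite{MR}. The mechanisms in this literature use devices such as announcements of preference profiles, simultaneous moves, money, or lotteries, none of which a GCC protocol has. We also use the standard evaluation game for first-order formulas~\cite{Hin}, and the standard construction of an NE from maximin play backed by threats (see~\cite{Mertens}). Logical encodings of cake cutting protocols were used by Bertram, Levinson, and Hsu~\cite{BLH} to verify honest runs.

\section{The Model}\label{sec:model}

The cake is $[0,1]$ and the agents are $N=\{1,\dots,n\}$, with $n\ge2$. Agent $i$ has a continuous density $v_i\ge0$, and values a piece $P$ at $V_i(P)=\int_P v_i$, where $V_i([0,1])=1$. The profile $V=(V_1,\dots,V_n)$ is \emph{strictly positive} if every $v_i$ is positive everywhere. A \emph{piece} is a finite union of intervals. We ignore finite sets of points, so ``nonempty'' means of positive length, and $P\subsetneq Q$ means that $P\subseteq Q$ and $Q\setminus P$ has positive length.

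An \emph{allocation} $X=(X_1,\dots,X_n)$ consists of disjoint pieces. It is \emph{complete} if they cover the cake, \emph{contiguous} if each is an interval, and \emph{envy-free} if $V_i(X_i)\ge V_i(X_j)$ for all $i,j$. We write $\al{i:P,\ k:Q}$ for the allocation that gives $P$ to $i$, $Q$ to $k$, and nothing to the others, and $\al{}$ for the empty allocation.

Let $\EF(V)$ be the set of complete contiguous envy-free allocations. It is nonempty for every $V$~\cite{Str80}, and each of its members satisfies $V_i(X_i)\ge1/n$ for all $i$. For each left-to-right order of the agents, the corresponding vectors of cut points form a compact set.

\subsection{Generalized Cut and Choose Protocols}

A GCC protocol is a finite tree of instructions of three kinds. In a \emph{Cut}, an agent picks a point in one of several given closed intervals. In a \emph{Choose}, an agent takes one of several given intervals. The endpoints of all these intervals are $0$, $1$, or earlier cuts. An \emph{If-Else} branches on the order of these points and on the results of earlier Choose instructions. Cake may be left unallocated.

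We use the following shorthand.
\begin{itemize}
\item \emph{Stop with $A$}: hand out the allocation $A$ by Choose instructions with a single option, and terminate. Its pieces may be any Boolean combinations of intervals between existing cuts. Emptiness and containment of such pieces depend only on the order of the cuts, so the protocol can test them.
\item An agent \emph{decides} between two options by making a cut, which is compared with $0$ and never used again. A decision among $m$ options takes at most $m-1$ such cuts in a row (compare the branch choices of~\cite{GI}).
\item An agent \emph{marks} an interval by cutting at its two endpoints. It \emph{demarcates} a complete contiguous allocation by deciding on an order of the agents and making $n-1$ cuts from left to right.
\end{itemize}

\subsection{The Game}

A protocol and a profile $V$ define a game of perfect information in which each agent maximizes the value of the cake it receives. As in~\cite{BCKP}, strategies are pure. An SPNE is a strategy profile that is an NE after every history. Let $\Out(h)$ be the set of final allocations, or \emph{outcomes}, of the SPNE of the subgame that starts at history $h$. A \emph{block} is a sequence of consecutive moves by one agent.

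\begin{lemma}\label{lem:rec}
Suppose that agent $i$ moves at $h$.
\begin{enumerate}[(a)]
\item $Y\in\Out(h)$ if and only if $Y\in\Out(ha)$ for some action $a$, and for every action $a'$ there is $Y'\in\Out(ha')$ with $V_i(Y'_i)\le V_i(Y_i)$.
\item Suppose that $i$ makes a block of moves from $h$, and assign to each history $h'$ that completes the block an outcome in $\Out(h')$. Suppose that the value of this outcome to $i$ attains a maximum over the completions of every partial block, as it does when it takes finitely many values. Then every assigned outcome of maximum value to $i$ is in $\Out(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), an SPNE at $h$ restricts to an SPNE after each action, which gives necessity. Conversely, play $a$ at $h$, an SPNE with outcome $Y$ after $a$, and an SPNE with outcome $Y'$ after each $a'\neq a$. No deviation is profitable. For (b), apply (a) backwards through the block, assigning to each partial block a best completion.
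\end{proof}

By (a), encoding a decision as a sequence of cuts does not change the set of SPNE outcomes. We therefore treat a decision as one move with finitely many actions. Such a move has an SPNE whenever each of its continuations does.

\section{Envy-Free Equilibria}\label{sec:ef}

\subsection{Subgame Perfect Equilibria}

Our main result is the following.

\begin{theorem}\label{thm:ef}
For every $n\ge2$ there is a GCC protocol, executing $O(n^2)$ Cut and Choose instructions in any run, such that for every profile $V$ the set of SPNE outcomes is $\EF(V)$. In particular, an SPNE always exists, and every SPNE is envy-free.
\end{theorem}

For $n\ge3$ the protocol is Algorithm~\ref{alg:main}. The proof, which also covers $n=2$, is in Appendix~\ref{app:ef}.

\begin{algorithm}[t]
\caption{The Complaints Protocol, for $n\ge3$.}\label{alg:main}
\smallskip
\textbf{Stage 1 (proposal).} Agent 1 demarcates a complete contiguous allocation $X$, with $X_j=[\ell_j,r_j]$. For all $i,j\in N$ it cuts at a point $p_{ij}\in X_j$. If some $p_{ij}$ is an endpoint of $X_j$, stop with $\al{}$.

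\smallskip
\textbf{Stage 2 (exits).} For $i=2,\dots,n$, agent $i$ passes or stops with $\al{i:I}$, where $I$ is its choice among the $2n$ intervals $[\ell_j,p_{ij}]$ and $[p_{ij},r_j]$, $j\in N$.

\smallskip
\textbf{Stage 3 (complaints).} For $i=1,\dots,n$, agent $i$ passes or names an agent $j\ne i$. In the latter case, let $k$ be the smallest index outside $\{i,j\}$, and end the game as follows.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item Agent $i$ cuts at $q\in[p_{kk},r_k]$. If $q=p_{kk}$, stop with $\al{}$.
\item Agent $k$ cuts at $s\in[p_{ij},r_j]$. If $s=p_{ij}$, stop with $\al{k:[p_{kk},q]}$.
\item Agent $i$ decides between \emph{switching}, $\al{i:X_j,\ k:X_k}$, and \emph{staying}, $\al{i:X_i\cup[p_{ij},s]}$.
\end{enumerate}

\textbf{Stage 4 (veto).} Agent 2 demarcates a complete contiguous allocation $Z$ and cuts at $t\in[p_{11},r_1]$. If $t=p_{11}$, stop with $X$. Otherwise agent 3 may stop with $X$. If it does not, the \emph{claims} are
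\[
V_i(Z_i)\ge V_i(Z_j)\quad(i\ne j),\qquad V_1(X_1\setminus[p_{11},t])\ge V_1(Z_1).
\]
Agent 1 stops with $X^-=\al{2:X_2,\ 3:X_3}$, or \emph{objects} to one claim, say $V_i(Q)\ge V_i(P)$. In the latter case, let $k=2$ if $i=1$ and $k=1$ otherwise, and end the game as follows.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item Agent 1 marks an interval $C$, possibly empty.
\item Agent $k$ may stop with $\al{}$.
\item Agent $i$ decides between $\al{i:P\setminus C,\ k:C}$ and $\al{i:Q}$.
\end{enumerate}
\end{algorithm}

Stage 3 is the test described in the introduction. The points $p_{ij}$ allow the proposer to ensure that the slivers have positive value, even if the densities vanish elsewhere.

Stage 2 makes the proposer bear the cost of any failure, including its own envy. Every ending other than $X$ leaves some agent with nothing. If that agent is not the proposer, it would rather exit early, and then the proposer gets nothing.

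Stage 4 is what makes \emph{every} allocation in $\EF(V)$ an outcome. Agents 2 and 3 can veto $X$ at no cost to themselves by exhibiting an envy-free allocation that is worse for agent 1. This threat can hold agent 1 to any given member of $\EF(V)$. It cannot be used against the member that agent 1 likes least, so agent 1 always has a proposal that will be accepted.

\subsection{Nash Equilibria}

It is natural to ask for a protocol as in Theorem~\ref{thm:ef} whose NE outcomes are also in $\EF(V)$. In general there is none.

\begin{theorem}\label{thm:ne}
For every three-agent GCC protocol there is a profile $V$ and an NE of the induced game whose outcome is not in $\EF(V)$.
\end{theorem}

The proof is in Appendix~\ref{app:ne}. If each agent maximizes what it can guarantee, its moves depend only on its own valuation, and can be simulated with a bounded number of queries. Letting the densities vanish in suitable places turns such a play into an exact NE. A protocol contradicting the theorem would therefore violate a known query lower bound.

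\section{Implementable Rules}\label{sec:rules}

We now ask which other fairness criteria can be enforced. In this section profiles are strictly positive. A \emph{rule} $F$ assigns to each profile a nonempty set $F(V)$ of allocations. A protocol \emph{implements} $F$ if its set of SPNE outcomes is $F(V)$ for every $V$. The rule is \emph{bounded away from zero} if $\inf_{X\in F(V)}V_i(X_i)>0$ for all $V$ and $i$. This holds for every proportional rule, that is, every rule that gives each agent at least $1/n$.

\begin{definition}
A \emph{piece term} is a finite Boolean combination of intervals $[x,y]$, where $x,y$ are variables or the constants $0,1$, and $[x,y]$ is empty if $x\ge y$. A \emph{formula} is built from atoms $x<y$ and $V_i(P)>V_i(Q)$, where $P,Q$ are piece terms, using Boolean connectives and quantifiers over points of the cake. A rule $F$ is \emph{definable} if there are piece terms $X(\bar z)=(X_1(\bar z),\dots,X_n(\bar z))$ and a formula $\varphi(\bar z)$ such that, for all $V$,
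\[
F(V)=\{X(\bar z):\ \varphi(\bar z)\text{ holds under }V\}.
\]
\end{definition}

\begin{theorem}\label{thm:char}
Let $n\ge2$, and let $F$ be a rule that is bounded away from zero. Then $F$ is implemented by a GCC protocol if and only if $F$ is definable.
\end{theorem}

The proof is in Appendix~\ref{app:char}. Necessity follows from Lemma~\ref{lem:rec}. For sufficiency, we construct a subgame that evaluates a comparison $V_i(P)>V_i(Q)$ and ends in one of two \emph{prescribed} allocations, whatever $P$ and $Q$ are. Two agents with opposite interests in these allocations can then debate any formula.

\begin{corollary}
For strictly positive valuations, each of the following rules is implemented by a GCC protocol:
\begin{enumerate}[(a)]
\item the perfect allocations, in which $V_i(X_j)=1/n$ for all $i,j$, that use at most $n(n-1)$ cuts;
\item the members of $\EF(V)$ that are not Pareto dominated by another member;
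\item for $n=3$, the outcomes of honest runs of the Selfridge-Conway protocol.
\end{enumerate}
\end{corollary}
\begin{proof}
All three rules are proportional. The first is nonempty by Alon's theorem~\cite{Alon} that $t$ continuous measures on an interval can be simultaneously divided into $k$ equal shares with $(k-1)t$ cuts. It is defined by completeness, the bound on the cuts, and the equalities $V_i(X_j)=V_i(X_{j'})$. The second is nonempty by compactness, and is defined by quantifying over a competing allocation. For the third, quantify existentially over the cuts of the run, and note that each honest step is specified by comparisons of pieces by a single agent.
\end{proof}

Unlike Theorem~\ref{thm:ef}, Theorem~\ref{thm:char} needs strict positivity. Consider the two-agent rule that cuts at agent 1's leftmost median and gives agent 2 a side it prefers. It is definable and proportional. It selects $Y=([0,\frac12],[\frac12,1])$ for uniform valuations, so any implementing protocol has a run ending in $Y$. If each agent values only its own part of $Y$, then by Lemma~\ref{lem:rec}(a) $Y$ is an SPNE outcome as soon as an SPNE exists. But the rule then gives agent 1 a value of only $1/2$.

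Two questions remain open. The first is whether, for strictly positive valuations and $n\ge3$, one protocol can have $\EF(V)$ as its set of outcomes under both NE and SPNE. The second concerns robustness: our incentives are strict but can be arbitrarily small, and we make no claim about the fairness of approximate equilibria.

\appendix

\section{Proof of Theorem~\ref{thm:ef}}\label{app:ef}

We first treat $n\ge3$. The bound on the number of instructions is immediate from Algorithm~\ref{alg:main}. Fix $V$ and let
\[
w=\min_{Z\in\EF(V)}V_1(Z_1)\ \ge\ 1/n .
\]
A proposal is \emph{legal} if every $p_{ij}$ is interior to $X_j$. A legal proposal is \emph{careful} if $v_i(p_{ij})>0$ whenever $V_i(X_j)>0$. Every member of $\EF(V)$ can be proposed carefully. By continuity, if $v_i(p_{ij})>0$ then every nonempty interval with endpoint $p_{ij}$ has positive value to $i$.

In the next four lemmas a legal proposal of $X$ has been made. All pieces of $X$ are then nonempty, whereas every other ending gives cake to at most two agents.

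\begin{lemma}\label{lem:complaint}
Let $h$ be a history at which $i$ has just named $j$ in Stage 3, and let $k$ be as defined there.
\begin{enumerate}[(a)]
\item Some outcome in $\Out(h)$ is worth $0$ or $V_i(X_j)$ to $i$.
\item If $V_i(X_j)>V_i(X_i)$ and $V_k(X_k)>0$, every outcome in $\Out(h)$ is worth at least $V_i(X_j)$ to $i$.
\item If $X\in\EF(V)$ and the proposal is careful, every outcome in $\Out(h)$ gives $i$ nothing.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $i$ switch whenever switching is weakly better. For each $q>p_{kk}$, let $k$ cut at some $s>p_{ij}$ that leads to a switch if there is one, and at $p_{ij}$ otherwise. This is optimal because $V_k(X_k)\ge V_k([p_{kk},q])\ge0$. As a function of $q$, the payoff of $i$ lies in $\{0,V_i(X_j)\}$, so Lemma~\ref{lem:rec}(b) applies.

(b) Agent $i$ can take $q>p_{kk}$ with $V_k([p_{kk},q])<V_k(X_k)$. Agent $k$ can then take $s>p_{ij}$ with $V_i(X_i\cup[p_{ij},s])<V_i(X_j)$, after which $i$ must switch. So every SPNE after this $q$ gives $k$ at least $V_k(X_k)$. Only a switch does that, and a switch gives $i$ the piece $X_j$.

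(c) If $q=p_{kk}$, agent $i$ gets nothing, so let $q>p_{kk}$. For every $s>p_{ij}$, staying is strictly better for $i$. Indeed, if $V_i(X_j)>0$ then $V_i([p_{ij},s])>0$ and $V_i(X_i)\ge V_i(X_j)$, and otherwise $V_i(X_i)>0=V_i(X_j)$. So $k$ gets nothing from any $s>p_{ij}$. Cutting at $p_{ij}$ gives it $V_k([p_{kk},q])$, which is positive because $V_k(X_k)>0$ and the proposal is careful. Hence $k$ cuts at $p_{ij}$, and $i$ gets nothing.
\end{proof}

\begin{lemma}\label{lem:objection}
Let $h$ be a history at which agent 1 has just objected to the claim $V_i(Q)\ge V_i(P)$. If the claim is true, then $\al{}\in\Out(h)$. If it is false, then $\Out(h)$ is nonempty and all its members have positive value to agent 1.
\end{lemma}
\begin{proof}
Suppose the claim is true. For every $C$, it is optimal for $i$ to take $Q$, and hence for $k$ to stop. Agent 1 then gets nothing from any $C$, so $\al{}\in\Out(h)$.

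Suppose the claim is false. Let $i$ take $P\setminus C$ whenever $V_i(P\setminus C)\ge V_i(Q)$, and let $k$ never stop. Both are optimal. If $i=1$, the payoff of agent 1 is $\max\{V_1(P\setminus C),V_1(Q)\}$. If $i\ne1$, it is $V_1(C)$ on the closed set where $V_i(P\setminus C)\ge V_i(Q)$, and $0$ elsewhere. In both cases it is upper semicontinuous in the endpoints of $C$. It therefore attains its maximum over the compact set of completions of any partial block, and $\Out(h)\neq\emptyset$ by Lemma~\ref{lem:rec}(b).

Finally, agent 1 can mark a short interval $C$ with $V_k(C)>0$ and $V_i(P\setminus C)>V_i(Q)$. In every SPNE after that, $k$ continues and $i$ takes $P\setminus C$. Both get positive value, and one of them is agent 1.
\end{proof}

\begin{lemma}\label{lem:veto}
Let $h$ be the history at the start of Stage 4.
\begin{enumerate}[(a)]
\item $X\in\Out(h)$.
\item If $V_1(X_1)>w$, then $X^-\in\Out(h)$.
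\item If $X\in\EF(V)$, $V_1(X_1)=w$, and the proposal is careful, then $\Out(h)=\{X\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
After an objection only $i$ and $k$ can receive cake, and one of them is agent 1. So agent 2 or agent 3 gets nothing.

(a) We assign an outcome to each choice $(Z,t)$ of agent 2. If $t=p_{11}$, assign $X$. Otherwise, by Lemma~\ref{lem:objection}, there is an SPNE outcome $Y$ at the node where agent 1 decides whether to object. If $V_3(Y_3)\le V_3(X_3)$, then $X$ is an SPNE outcome at the node of agent 3, and we assign $X$. If $V_3(Y_3)>V_3(X_3)$, we assign $Y$. In this case $Y\ne X^-$, so $Y$ follows an objection and gives agent 2 nothing. The assigned outcomes are worth $0$ or $V_2(X_2)$ to agent 2, and Lemma~\ref{lem:rec}(b) gives $X\in\Out(h)$.

(b) Take $Z\in\EF(V)$ with $V_1(Z_1)=w$, and $t>p_{11}$ with $V_1(X_1\setminus[p_{11},t])\ge w$. All claims are true, so by Lemma~\ref{lem:objection} it is an equilibrium for agent 1 to stop with $X^-$. Agent 3 is indifferent between $X$ and $X^-$, so we may change the assignment in (a) to $X^-$ at this $(Z,t)$. As $X^-$ is worth $V_2(X_2)$ to agent 2, it is in $\Out(h)$.

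(c) Every $(Z,t)$ with $t>p_{11}$ makes some claim false. Indeed, if $Z$ is envy-free then $V_1(Z_1)\ge w>V_1(X_1\setminus[p_{11},t])$. Suppose an SPNE at $h$ has outcome $Y\neq X$. Agents 2 and 3 each had the opportunity to force $X$ on its path, so both get positive value in $Y$. Agent 1 had the opportunity to object to a false claim, so it also gets positive value, by Lemma~\ref{lem:objection}. But only $X$ gives cake to three agents.
\end{proof}

\begin{lemma}\label{lem:proposal}
Let $h$ be the history at the start of Stage 2. Then $\Out(h)\neq\emptyset$, and the following hold.
\begin{enumerate}[(a)]
\item If $Y\in\Out(h)$ and $V_1(Y_1)>0$, then $Y=X$ and $X\in\EF(V)$.
\item If $X\in\EF(V)$, then $X\in\Out(h)$.
\item If $V_1(X_1)>w$, then some outcome in $\Out(h)$ is worth $0$ to agent 1.
\item If $X\in\EF(V)$, $V_1(X_1)=w$, and the proposal is careful, then $\Out(h)=\{X\}$.
\end{enumerate}
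\end{lemma}
\begin{proof}
Stages 2 and 3 form a chain of finite decisions, each leading to the next decision, an exit, a complaint, or Stage 4. So $\Out(h)\ne\emptyset$ by Lemmas~\ref{lem:complaint}(a) and~\ref{lem:veto}(a).

(a) Nobody exits on the path to $Y$, since agent 1 would get nothing. Each $i\ge2$ thus declined $2n$ intervals that partition the cake, and $V_i(Y_i)\ge1/(2n)$. All $n\ge3$ agents get positive value, so $Y=X$, and every agent passed in Stage 3. By Lemma~\ref{lem:complaint}(b), an envious agent would have gained by complaining. Hence $X$ is envy-free.

(b) Work backwards along the chain from Lemma~\ref{lem:veto}(a). Each exit or complaint by $i$ has an SPNE outcome worth at most $\max_jV_i(X_j)=V_i(X_i)$ to $i$. So passing is optimal at every step.

(c) Work backwards from $X^-$, using Lemma~\ref{lem:veto}(b). At each decision, passing has an SPNE outcome different from $X$, and so does every other action. The best of these for the mover is an SPNE outcome at that decision. Thus $\Out(h)$ contains some $Y\ne X$, and $V_1(Y_1)=0$ by (a).

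(d) Work backwards from Lemma~\ref{lem:veto}(c). A complaint gives the complainer nothing, by Lemma~\ref{lem:complaint}(c). An exit gives $i$ one of the two parts of some $X_j$. If $V_i(X_j)>0$, both parts have positive value, so each is worth less than $V_i(X_j)\le V_i(X_i)$. If $V_i(X_j)=0$, each is worth $0<V_i(X_i)$. So passing is strictly best at every step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Let $n\ge3$. Agent 1 can carefully propose a member of $\EF(V)$ worth $w$ to it. By Lemma~\ref{lem:proposal}(d), it gets at least $w>0$ in every SPNE. So its proposal is legal, and the outcome is in $\EF(V)$ by Lemma~\ref{lem:proposal}(a).

Conversely, let $T\in\EF(V)$. We assign an SPNE outcome to every proposal. If the proposal is legal, $X\in\EF(V)$, and either $X=T$ or $V_1(X_1)=w$, assign $X$, using Lemma~\ref{lem:proposal}(b). To every other proposal assign an outcome worth $0$ to agent 1. One exists because the proposal is illegal, or by Lemma~\ref{lem:proposal}(a) or (c). The values to agent 1 lie in $\{0,w,V_1(T_1)\}$, and $V_1(T_1)$ is the largest. By Lemma~\ref{lem:rec}(b), $T$ is an SPNE outcome.

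For $n=2$ we use a different protocol, in which agent 1 first decides between two branches. In the first, agent 2 cuts, agent 1 chooses a side, and agent 2 gets the other side. In the second, agent 1 cuts, and agent 2 chooses a side and decides whether agent 1 gets the other side or nothing.

In any SPNE, agent 1 gets at least $1/2$, since it can take the first branch. So the outcome is complete. Agent 2 can secure $1/2$ in either branch, so the outcome is in $\EF(V)$.

Conversely, let $T\in\EF(V)$. In the first branch, let agent 1 break ties in favor of agent 2. A cut outside the compact interval of agent 1's medians is no better for agent 2 than a cut at the nearest median, and on that interval its payoff is continuous. So this branch has an SPNE in which agent 1 gets exactly $1/2$. In the second branch, let agent 2 produce $T$ after the cut that defines $T$. After any other cut, let it take a preferred side and give agent 1 nothing. Since $V_1(T_1)\ge1/2$, the allocation $T$ is an SPNE outcome.
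\end{proof}

\section{Proof of Theorem~\ref{thm:ne}}\label{app:ne}

In the Robertson-Webb model, an algorithm may ask an agent for its value of an interval between known points, or for a cut that yields a given value. Computation is free. We use the following theorem of Br\^anzei and Nisan~\cite{BN}: a deterministic algorithm that always finds, for three agents, a complete contiguous allocation with $V_i(X_i)\ge V_i(X_j)-\epsilon$ for all $i,j$ needs $\Omega(\log(1/\epsilon))$ queries in the worst case.

Suppose that a three-agent protocol $\mathcal P$, making at most $K\ge 1$ cuts, has all its NE outcomes in $\EF(V)$ for every $V$. We will find such an allocation with $3K$ queries for every $\epsilon>0$, which is a contradiction.

\paragraph{An auxiliary game.}
Fix an agent $i$. A \emph{position} consists of a node of $\mathcal P$, the past Choose results, the order of the cuts made so far (with ties), and a nonnegative weight $u(c)$ for each \emph{cell} $c$. Here a cell is the gap between two consecutive distinct points among $0$, $1$, and the cuts. Initially there is one cell, of weight $1$.

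Agent $i$ plays against an opponent who controls the other agents. Choose and If-Else instructions work as in $\mathcal P$. At a Cut, the mover either reuses a permitted existing point, or splits a permitted cell $c$ into two cells of weights $\lambda u(c)$ and $(1-\lambda)u(c)$. Agent $i$ may use any $\lambda\in[0,1]$, while the opponent must use $\lambda\in(0,1)$. The payoff of $i$ is the total weight of the cells it receives.

Define a set $W_i$ for each position by backward induction. At a leaf with payoff $\pi$, let $W_i=(-\infty,\pi)$. At a move of $i$, take the union over its moves, and at a move of the opponent take the intersection. Thus $W_i$ is the set of numbers that $i$ can force its payoff to exceed. It has the form $(-\infty,g_i)$ or $(-\infty,g_i]$.

\begin{lemma}\label{lem:safe}
Whenever $i$ is to move, it has a \emph{safe} move, meaning one that leaves $W_i$ unchanged.
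\end{lemma}
\begin{proof}
With the rest of the position fixed, $g_i$ is $1$-Lipschitz in the weights for the $\ell_1$ norm. This is clear at leaves. It passes to earlier positions because splitting a cell with a fixed $\lambda$ preserves $\ell_1$ distances, and suprema and infima of $1$-Lipschitz functions are $1$-Lipschitz. Hence the value after a split is continuous in $\lambda\in[0,1]$, and some move of $i$ attains $g_i$. If $g_i\notin W_i$, that move is safe. If $g_i\in W_i$, then $g_i$ belongs to the set after some move, and that move is safe.
\end{proof}

A \emph{safe play} is a run of $\mathcal P$, recorded through the order of its cuts, together with weights $u_i$ for each agent. We require that for each $i$ it is a play of $i$'s auxiliary game in which $i$ makes only safe moves. A split may use different fractions for different agents.

\begin{lemma}\label{lem:nash}
For every safe play there is a profile $V$ and an NE that follows this play, such that $V_i(c)=u_i(c)$ for all agents $i$ and all final cells $c$.
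\end{lemma}
\begin{proof}
Place the cuts in $[0,1]$ in the recorded order. On each final cell $c$, let $v_i$ be a continuous nonnegative function with integral $u_i(c)$ that vanishes at the endpoints. At every point of the play, the weights $u_i$ are then the $V_i$-values of the current cells.

Let $\pi_i$ be the final payoff of $i$. Along the play $W_i$ never shrinks, and it ends as $(-\infty,\pi_i)$. So $\pi_i\notin W_i$ throughout. From any position with $\pi_i\notin W_i$, every move of $i$ preserves this property, and the opponent always has a move that preserves it. The opponent can therefore hold $i$ to at most $\pi_i$.

This strategy can be carried out in the real game. Every real cut by $i$ induces a legal auxiliary move. Every split by the opponent is realized by a cut in the interior of the cell, by the intermediate value theorem (any interior point will do if the cell has value $0$). Now let all agents follow the play, and if $i$ is the first to deviate, let the others hold it to at most $\pi_i$. This is an NE.
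\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ne}]
Given query access to valuations $\hat V_1,\hat V_2,\hat V_3$, let $\delta=\epsilon/(2K)$. We generate a safe play, and associate with its cells $c$ consecutive intervals $\hat c$, possibly degenerate, that partition the cake.

Each mover $j$ makes a safe move, which is determined from its current weights without any query. If it splits $c$ with fraction $\lambda$, one query to $j$ splits $\hat c$ in the ratio $\lambda:(1-\lambda)$ according to $\hat V_j$. One query to each other agent $i$ reveals the fraction $\lambda_i\in[0,1]$ in which this cut splits $\hat V_i(\hat c)$; take any $\lambda_i$ if that value is $0$. We split $u_i(c)$ with a fraction in $(0,1)$ that is within $\delta$ of $\lambda_i$.

Each split increases $\sum_c|u_i(c)-\hat V_i(\hat c)|$ by at most $2\delta$. So at the end this sum is at most $\epsilon$ for every $i$, and we have made at most $3K$ queries. By Lemma~\ref{lem:nash} and the assumption on $\mathcal P$, the final allocation of cells is complete, contiguous, and envy-free for the weights $u_i$. Replacing each $c$ by $\hat c$ gives a complete contiguous allocation with envy at most $\epsilon$ under $\hat V$.
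\end{proof}

\section{Proof of Theorem~\ref{thm:char}}\label{app:char}

Throughout this appendix $V$ is strictly positive, so $P\subsetneq Q$ implies $V_i(P)<V_i(Q)$ for all $i$. Subroutines are started before any cake has been handed out, and their arguments are piece terms in the existing cuts.

Call allocations $A,B$ \emph{opposed for} $(a,b)$, where $a\ne b$ are agents, if
\[
\emptyset\ne B_a\subsetneq A_a\qquad\text{and}\qquad\emptyset\ne A_b\subsetneq B_b .
\]
Then $a$ strictly prefers $A$, and $b$ strictly prefers $B$. Lemma~\ref{lem:rec} gives the following fact.

\begin{quote}
$(*)$ Suppose $a$ makes a block of moves, and after each completion $\Out$ is a nonempty subset of $\{A,B\}$. Then the same holds at the start of the block. Moreover, $\Out=\{A\}$ there if some completion has $\Out=\{A\}$, and $\Out=\{B\}$ if every completion has $\Out=\{B\}$. The same holds for $b$, with $A$ and $B$ exchanged.
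\end{quote}

\begin{algorithm}[t]
\caption{Testing $V_i(P)>V_i(Q)$, where $A,B$ are opposed for $(a,b)$ and $i\neq b$.}\label{alg:test}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $P$ is empty, stop with $B$.
\item Agent $a$ marks nonempty intervals $\alpha\subseteq B_a$, $\ \beta'\subsetneq\beta\subsetneq A_b$, and $\gamma\subseteq P$. If the marks violate these conditions, stop with $B$. Let $P'=P\setminus(\alpha\cup\beta\cup\gamma)$.
\item Agent $b$ marks nonempty intervals $\alpha''\subsetneq\alpha'\subseteq\alpha$. If the marks violate these conditions, stop with $A$.
\item Agent $a$ may stop with $B$.
\item Agent $b$ may stop with $A$.
\item Agent $a$ may stop with $C=\al{a:\alpha'',\ b:B_b}$.
\item Agent $b$ may stop with $D=\al{b:\beta'}$.
\item Agent $i$ decides between $Y^+=\al{i:P',\ a:\alpha',\ b:\beta}$ and $Y^-=\al{i:Q}$. If $i=a$, its piece in $Y^+$ is $P'\cup\alpha'$.
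\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:test}
Algorithm~\ref{alg:test} has $\Out=\{A\}$ if $V_i(P)>V_i(Q)$, and $\Out=\{B\}$ otherwise.
\end{lemma}
\begin{proof}
The case of empty $P$ is clear. Both $C$ and $Y^+$ are allocations, because $B_a$ is disjoint from $B_b$ and from $A_b$. After valid marks, strict containment gives the preferences in the table below; the first row uses $i\ne b$. The last two columns show the outcome from each step onwards, according to the decision at step 8.
\[
\begin{array}{c|c|c|c|c}
\text{step}&\text{mover}&\text{mover's preference}&\text{if $i$ picks }Y^+&\text{if $i$ picks }Y^-\\\hline
7&b&Y^-\prec D\prec Y^+&Y^+&D\\
6&a&D\prec C\prec Y^+&Y^+&C\\
5&b&Y^+\prec A\prec C&A&C\\
4&a&C\prec B\prec A&A&B
\end{array}
\]
So at step 4, $\Out$ is $\{A\}$ if $i$ strictly prefers $Y^+$, is $\{B\}$ if $i$ strictly prefers $Y^-$, and is $\{A,B\}$ if $i$ is indifferent. Hence $(*)$ applies to steps 3 and 2.

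If $V_i(P)>V_i(Q)$, agent $a$ can make its intervals so short that $V_i(P')>V_i(Q)$. Then every reply of $b$ leads to $\{A\}$, so $\Out=\{A\}$.

If $V_i(P)\le V_i(Q)$, any valid marks of $a$ give $V_i(P')<V_i(Q)$, because $\gamma$ is nonempty. Agent $b$ can then make $\alpha'$ so short that $V_i(P'\cup\alpha')<V_i(Q)$, which leads to $\{B\}$. Invalid marks of $a$ also lead to $B$. So $\Out=\{B\}$.
\end{proof}

\begin{lemma}\label{lem:debate}
For every formula $\varphi$ in the existing cuts, and all $A,B$ opposed for $(a,b)$, there is a GCC subroutine, independent of $V$, with $\Out=\{A\}$ if $\varphi$ holds and $\Out=\{B\}$ otherwise.
\end{lemma}
\begin{proof}
An atom $x<y$ is handled by an If-Else. For $\neg\psi$, use the subroutine for $\psi$ with $A,B$ exchanged and $a,b$ exchanged. For $\psi_1\vee\psi_2$, agent $a$ decides on a disjunct. For $\exists y\,\psi$, agent $a$ cuts at $y$. The last two constructions are correct by $(*)$.

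By induction on the formula, only the atoms $V_i(P)>V_i(Q)$ remain. If $i\ne b$, use Lemma~\ref{lem:test}. If $i=b$, continuity and strict positivity make the atom equivalent to
\[
\exists y\ \Big(P\cap[0,y]\subsetneq P\ \ \wedge\ \ \neg\big(V_i(Q)>V_i(P\cap[0,y])\big)\Big).
\]
So let $a$ cut at $y$, and stop with $B$ if the containment fails. Otherwise run Algorithm~\ref{alg:test} on $V_i(Q)>V_i(P\cap[0,y])$, with $A,B$ exchanged and $a,b$ exchanged. This is permitted because $i\neq a$, and it is correct by $(*)$.
\end{proof}

\begin{lemma}\label{lem:gate}
For every formula $\varphi$ and allocation $X$ with $X_1,X_2$ nonempty, there is a GCC subroutine $G(\varphi,X)$, independent of $V$, with the following properties. If $\varphi$ holds, then $\Out=\{X\}$. Otherwise $\Out$ is nonempty, and each of its members gives agent 1 nothing and gives agent 2 less than $V_2(X_2)$.
\end{lemma}
\begin{proof}
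Agent 1 marks nonempty intervals $S'\subsetneq S\subsetneq X_2$. If the marks are invalid, stop with $\al{}$. Let $B=\al{1:[0,1]\setminus S',\ 2:S'}$, so that $X,B$ are opposed for $(2,1)$. Agent 2 either stops with $\al{2:S}$ or enters the subroutine of Lemma~\ref{lem:debate} for $\varphi$, $X$, and $B$.

Agent 2 strictly prefers $X$ to $\al{2:S}$, and $\al{2:S}$ to $B$. So valid marks lead to $X$ if $\varphi$ holds, and to $\al{2:S}$ otherwise. Applying Lemma~\ref{lem:rec} to the marks of agent 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{Sufficiency.} Let $F$ be defined by $X(\bar z)$ and $\varphi(\bar z)$, and let $w=\inf_{Y\in F(V)}V_1(Y_1)>0$. The formula
\[
\psi(d):\qquad \exists d'\ \Big(d<d'\ \wedge\ \forall\bar z\ \big(\varphi(\bar z)\rightarrow V_1([0,d'])\le V_1(X_1(\bar z))\big)\Big)
\]
holds if and only if $V_1([0,d])<w$. The protocol begins with a cut by agent 1 at a point $d$.
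\begin{itemize}
\item \emph{Side branch}, $0<d<1$. Run $G\big(\psi(d),\al{1:[0,d],\ 2:[d,1]}\big)$.
\item \emph{Main branch}, $d\in\{0,1\}$. Agent 1 makes cuts $\bar z$; let $X=X(\bar z)$. If $X$ is not an allocation with $X_1,X_2$ nonempty, stop with $\al{}$. Otherwise agent 2 either stops with $\al{2:X_2}$ or enters $G(\varphi(\bar z),X)$.
\end{itemize}

By Lemma~\ref{lem:gate}, each side branch has an SPNE. In all of its SPNE, agent 1 gets $V_1([0,d])$ if this is less than $w$, and nothing otherwise. These payoffs have supremum $w$, and none equals $w$.

Now consider the main branch after the cuts $\bar z$. If $\varphi(\bar z)$ holds, agent 2 is indifferent between its options, and $\Out=\{X,\al{2:X_2}\}$. Otherwise $\Out$ is $\{\al{2:X_2}\}$ or $\{\al{}\}$.

In any SPNE, agent 1 gets at least $w$, since the side branches offer values arbitrarily close to $w$. So the play enters the main branch and gives agent 1 a positive value. Its outcome is therefore in $F(V)$.

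Conversely, let $T=X(\bar z^*)$, where $\varphi(\bar z^*)$ holds. Assign $T$ to $\bar z^*$, and assign to every other $\bar z$ an outcome that gives agent 1 nothing. By Lemma~\ref{lem:rec}(b), $T$ is an SPNE outcome of the main branch, for both $d=0$ and $d=1$. Since $V_1(T_1)\ge w$, Lemma~\ref{lem:rec}(a) makes $T$ an SPNE outcome of the whole game.

\medskip
\emph{Necessity.} Let a GCC protocol implement $F$. Unfold it into a finite tree in which each node determines the results of all earlier Choose instructions, and let $m$ bound its height. Let $X(\bar z)$ describe $n$ pieces, each a union of $m$ possibly empty intervals, so that every outcome has this form. For each node $u$, with earlier cuts $\bar x$, we construct a formula $\theta_u(\bar x,\bar z)$ stating that $X(\bar z)$ is an SPNE outcome from there.

At a leaf, this is a condition on the order of $\bar x$ and $\bar z$. At an If-Else, it is a case distinction on the order of $\bar x$. At a Cut by agent $i$ with successor $u'$, let $L(\bar x,y)$ be the order condition stating that the cut $y$ is permitted. By Lemma~\ref{lem:rec}(a) we may take $\theta_u(\bar x,\bar z)$ to be
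\begin{align*}
&\exists y\,\big(L(\bar x,y)\wedge\theta_{u'}(\bar x,y,\bar z)\big)\\
&\quad\wedge\ \forall y\,\Big(L(\bar x,y)\rightarrow\exists\bar z'\,\big(\theta_{u'}(\bar x,y,\bar z')\wedge V_i(X_i(\bar z'))\le V_i(X_i(\bar z))\big)\Big).
\end{align*}
A Choose is treated in the same way, with a finite disjunction and conjunction in place of the quantifiers over $y$. The formula at the root defines $F$.
\end{proof}

\end{document}
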